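# Prescribing the escaping and recurrent vectors of a linear operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hájek and Smith showed that, on a space with a symmetric basis, the vectors whose orbits tend to infinity can be prescribed over any closed symmetric subset of a finite-dimensional sphere. We determine exactly which sets can be prescribed, on every infinite-dimensional Banach space. We also replace the finite-dimensional subspace by a separable one. In that setting we characterise the possible pairs (escaping set, recurrent set) for compact perturbations of the identity on any space, and for all operators on Hilbert space, $\ell_p$ and $c_0$. These results come from a theorem prescribing the whole function $x\mapsto\liminf_n\|T^nx-x\|$.

## 1. Introduction

Spaces are over $\mathbb K=\mathbb R$ or $\mathbb C$, and operators are bounded and linear. For an operator $T$ on a Banach space $X$ put
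$$r_T(x)=\liminf_{n\to\infty}\|T^nx-x\|\in[0,\infty].$$
Then $\operatorname{Rec}(T)=\{r_T=0\}$ is the set of recurrent vectors, and $A_T=\{r_T=\infty\}$ is the set of $x$ with $\|T^nx\|\to\infty$. A set is *symmetric* if it is invariant under unimodular scalars. It is a *cone* if it is invariant under all nonzero scalars.

### Previous results

Hájek and Smith [HS] proved the following. Let $X$ have a symmetric basis, let $J$ be a projection onto a subspace $Y$ with $2\le\dim Y<\infty$, and let $E$ be a closed symmetric subset of the unit sphere $S_Y$. Then some operator $T$ satisfies:

- **(1)** if $Jx\in E$, then $\|T^nx\|\to\infty$;
- **(2w)** if $Jx\in S_Y\setminus E$, then a subsequence of $(T^nx)$ converges weakly to $x$.

They expected that more complicated sets $E$ could also be treated. We write **(2n)** for (2w) with norm convergence.

Augé [A] showed that every separable infinite-dimensional space carries an operator $T$, with $T-I$ nuclear, such that $A_T$ and $\operatorname{Rec}(T)$ partition the space and both have nonempty interior. He conjectured that separability is unnecessary [A, end of §3.1].

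The strongest prescription theorem I know is due to Augé and Tapia-García ([T, Theorem 3.1], quoted here from [SS, Theorem 3.8]). Call $F\subseteq Y$ *asymptotically separated* if there are $g_n\in Y^*$ with $\liminf|g_n|=0$ on $F$ and $|g_n|\to\infty$ off $F$. Suppose that $X$ is separable and complex, $J$ projects onto an infinite-codimensional subspace $Y$, and $F\subseteq Y$ is asymptotically separated. Then some $T$ has
$$\operatorname{Rec}(T)=J^{-1}F,\qquad A_T=J^{-1}(Y\setminus F).$$
Examples of such $F$ include closed unions of hyperplanes in finite dimensions [A], and certain dense sets with dense complement [T]. Variants of the construction give further counterexamples in linear recurrence [LM, SS].

These results give sufficient conditions. We give necessary and sufficient ones.

### New results

Throughout, **$X$ is any Banach space, and $J$ is a bounded projection on $X$ with separable range $Y\neq\{0\}$ and infinite-dimensional kernel $Z$.**

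For a Banach space $W\ne\{0\}$, a *$W$-system with constant $C$* is a sequence of operators $V_i:W\to Z$ and $U_i:X\to W$ with
$$U_iV_j=\delta_{ij}I_W,\qquad \|V_i\|\le1,\qquad\|U_i\|\le C.$$
We call $J$ *roomy with constant $C$* if such a system exists for some $W$ containing an isomorphic copy of $Y$. On $c_0$ and $\ell_p$ ($1\le p<\infty$) every $J$ is roomy. On a Hilbert space every $J$ is roomy with constant 1 (Lemma 6).

A *profile* is a function $\phi:Y\to[0,\infty]$ with $\phi(0)=0$ and $\phi(\lambda y)=|\lambda|\phi(y)$ for $\lambda\neq0$.

**Theorem 1.** Let $\phi$ be a profile.

(a) There is an operator $T$ with $T-I$ compact and $r_T=\phi\circ J$ if and only if $\{\phi\le1\}$ is a $G_\delta$ in the weak topology of $Y$. In that case $T-I$ can be taken nuclear, with arbitrarily small nuclear norm.

(b) Let $J$ be roomy with constant $C$. If $\{\phi\le 1\}$ is a norm $G_\delta$, there are operators $T$ arbitrarily close to $I$ with $C^{-1}\phi\circ J\le r_T\le\phi\circ J$. When $C=1$, the function $\phi\circ J$ equals some $r_T$ if and only if $\{\phi\le1\}$ is a norm $G_\delta$.

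**Theorem 2.** For $A,B\subseteq Y$ consider the condition
$$A,B\text{ are disjoint cones},\quad 0\in B,\quad A\text{ is }F_{\sigma\delta},\quad B\text{ is }G_\delta.\tag{$*$}$$

(a) There is $T$ with $T-I$ compact, $A_T=J^{-1}A$ and $\operatorname{Rec}(T)=J^{-1}B$ if and only if $(*)$ holds in the weak topology. Again $T-I$ can be taken nuclear.

(b) Suppose that $\dim Y<\infty$ or that $J$ is roomy. There is $T$ with $A_T=J^{-1}A$ and $\operatorname{Rec}(T)=J^{-1}B$ if and only if $(*)$ holds in the norm topology.

The Hájek–Smith theorem now takes the following optimal form. Borel classes in it refer to the norm topology.

**Theorem 3.** Let $E\subseteq S_Y$ be symmetric. In (a) and (b), assume that $\dim Y<\infty$, or that $X$ is $c_0$ or $\ell_p$ with $1\le p<\infty$.

(a) Some operator satisfies (1) and (2n) if and only if $E$ is $F_\sigma$.

(b) If $X$ lacks the Schur property, some operator satisfies (1) and (2w) if and only if $E$ is $F_{\sigma\delta}$. If $X$ has the Schur property, this happens if and only if $E$ is $F_\sigma$.

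(c) For general $X$ and $J$, if $Z$ lacks the Schur property and $E$ is $G_\delta$ (for instance closed), some operator satisfies (1) and (2w).

Section 7 deduces Augé's conjecture. It also gives examples beyond the reach of the Augé–Tapia-García theorem, and shows that the hypothesis in Theorem 2(b) cannot be dropped.

The main new ingredients are a point-finite covering lemma (§3) and its use to encode an arbitrary profile by linear maps (§4). The operator in §5 is a block version, with sharp constants, of Augé's slowly rotating operator. The angular pseudometric, and the idea of devoting one block to each point of a net, come from [HS].

## 2. Preliminaries

Fix a sequence $(f_a)_{a\ge1}$ in the unit ball of $Y^*$ with $\|y\|=\sup_a|f_a(y)|$ for all $y\in Y$. Distances to the empty set are $\infty$. We use two elementary facts.

- Every norm-open subset of $Y$ is a countable union of closed balls, and so is weakly $F_\sigma$.
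- In a topological vector space, the product of a closed set with a compact set of nonzero scalars is closed.

**Lemma 4.** For every operator $T$ on $X$, the sets $Y\cap\{r_T\le1\}$ and $Y\cap\operatorname{Rec}(T)$ are norm $G_\delta$, and $Y\cap A_T$ is norm $F_{\sigma\delta}$. If $T-I$ is compact, the same holds in the weak topology of $Y$.

*Proof.* We have
$$Y\cap\{r_T>1\}=\bigcup_m\{y\in Y:\ \|y\|\le m,\ \|T^ny-y\|\ge1+1/m\text{ for all }n\ge m\}.$$
The sets on the right are norm closed. If $T-I$ is compact, then each $T^n-I$ is compact and hence weak-to-norm continuous on balls, so these sets are weakly closed. By homogeneity, $Y\cap\{r_T>t\}$ is $F_\sigma$ for every $t>0$. The claims follow. ∎

**Lemma 5.** Suppose $(*)$ holds in the weak or the norm topology. Then there is a profile $\phi$ with $\{\phi=\infty\}=A$ and $\{\phi=0\}=B$ such that $\{\phi\le1\}$ is $G_\delta$ in that topology.

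*Proof.* The weakly $F_\sigma$ set
$$H=\bigcup_a\{y:f_1(y)=\dots=f_{a-1}(y)=0,\ f_a(y)=1\}$$
contains exactly one multiple of each nonzero vector. Write $A=\bigcap_{n\ge2}A_n'$ with each $A'_n$ an $F_\sigma$. The cones $A_n''=(\mathbb K\setminus\{0\})(A_n'\cap H)$ are $F_\sigma$, and their intersection is $A$.

Put $A_1=Y\setminus B$, $A_n=A_{n-1}\cap A_n''$ and $\phi(y)=\|y\|\sum_n1_{A_n}(y)$. This profile has the required zero and infinity sets. Also
$$\{\phi>1\}=\bigcup_n\big(A_n\cap\{\|y\|>1/n\}\big)$$
is $F_\sigma$. ∎

Call a $W$-system *weakly null* if $V_iw\to0$ weakly for every $w\in W$.

**Lemma 6.**

(a) There is always a $\mathbb K$-system with constant 1.

(b) If $Z$ lacks the Schur property, there is a weakly null $\mathbb K$-system.

(c) If $X$ is a Hilbert space, $J$ is roomy with constant 1.

(d) If $X$ is $c_0$ or $\ell_p$ with $1\le p<\infty$, there is an $X$-system. Unless $X=\ell_1$, it can be taken weakly null.

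*Proof.* (a) This is Day's argument [D]. The Krein–Krasnoselskii–Milman lemma [LT, Lemma 2.c.8] states that if $F,G$ are finite-dimensional subspaces with $\dim G>\dim F$, then some unit vector of $G$ has distance 1 from $F$. Use it to choose inductively a unit vector $e_i\in Z\cap\bigcap_{j<i}\ker e_j^*$ at distance 1 from $\operatorname{span}\{e_j:j<i\}$. By Hahn–Banach there is a norm-one $e_i^*\in X^*$ vanishing on that span, with $e_i^*(e_i)=1$. Put $V_it=te_i$ and $U_i=e_i^*$.

(b) By the Bessaga–Pełczyński selection principle, $Z$ contains a normalised weakly null basic sequence. Extend its coefficient functionals, which are uniformly bounded, to $X$.

(c) Take isometries $V_i:\ell_2\to Z\subseteq X$ with orthogonal ranges, and let $U_i=V_i^*$.

(d) Every infinite-dimensional closed subspace of $X$ contains a copy of $X$ that is complemented in $X$ [LT, Proposition 2.a.2]. Identify such a copy inside $Z$ with the $c_0$-sum or $\ell_p$-sum of copies of $X$. Use the coordinate injections and projections, suitably scaled. ∎

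## 3. A point-finite covering lemma

Write $S=S_Y$. Define an inner-product norm on $Y$ by
$$\|y\|_0=\Big(\sum_a4^{-a}|f_a(y)|^2\Big)^{1/2}\le\|y\|,$$
and write $\operatorname{dist}_0$ for distance in this norm. For $y,v\in S$ let
$$\rho(y,v)=\operatorname{dist}_0(y,\mathbb Kv)/\|y\|_0.$$
This is the sine of the angle between the two lines. It equals the norm of the difference of the orthogonal projections onto them. Hence $\rho$ is a pseudometric on $S$, bounded by 1.

**Lemma 7.** Let $\Omega\subseteq S$ and $0<\varepsilon\le1$. There is an at most countable family of points $v_\alpha\in\Omega$ and operators $g_\alpha:Y\to\mathbb K^{d_\alpha}$ such that for every $y\in S$:

(i) $\|g_\alpha y\|_\infty\ge\varepsilon^{-1}\operatorname{dist}_0(y,\mathbb Kv_\alpha)-1$ for all $\alpha$;

(ii) for each $\kappa<\infty$, only finitely many $\alpha$ satisfy $\|g_\alpha y\|_\infty\le\kappa$;

(iii) if $y\in\Omega$, some $\alpha$ satisfies both $\operatorname{dist}(y,\mathbb Kv_\alpha)\le\varepsilon$ and $\|g_\alpha y\|_1\le\varepsilon$.

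The distance in (iii) is taken in the original norm.

*Proof.* **Step 1: a cover by small $\rho$-closed sets.** Let $(c_i)$ be a dense sequence in $S$ and put
$$\Gamma_i=\{y\in S:\ \|\lambda y-c_i\|\le\varepsilon/4\text{ for some }\lambda\in\mathbb K\}.$$
These sets cover $S$. Any such $\lambda$ has $3/4\le|\lambda|\le5/4$, so
$$\operatorname{dist}(y,\mathbb Kv)\le\varepsilon\qquad(y,v\in\Gamma_i).\tag{3.1}$$
Choose $a(i)$ with $|f_{a(i)}(c_i)|\ge7/8$. Then $|f_{a(i)}|\ge1/2$ on $\Gamma_i$.

Each $\Gamma_i$ is $\rho$-closed. To see this, let $y_n\in\Gamma_i$ and $y\in S$ with $\rho(y_n,y)\to0$. Choose multiples $z_n$ of $y_n$ with $\|z_n-c_i\|\le\varepsilon/4$. There are scalars $\mu_n$ with $\|z_n-\mu_ny\|_0\to0$. They are bounded, so we may assume $\mu_n\to\mu$. For every $a$,
$$|f_a(\mu y-c_i)|=\lim_n|f_a(z_n-c_i)|\le\varepsilon/4.$$
Since $(f_a)$ is norming, $y\in\Gamma_i$.

**Step 2: refining the cover.** Let $\delta_1\equiv1$, and let $\delta_i(y)=\rho(y,\Gamma_1\cup\dots\cup\Gamma_{i-1})$ for $i>1$. For $i,s\ge1$ put
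$$\Sigma_{i,s}=\{y\in\Omega\cap\Gamma_i:\ 2^{-s}<\delta_i(y)\le2^{1-s}\},\qquad M_{i,s}=i4^s/\varepsilon.$$
If $i$ is least with $y\in\Gamma_i$, then $\delta_i(y)>0$ by Step 1. So the sets $\Sigma_{i,s}$ cover $\Omega$. We claim that for every $y\in S$ and $\kappa<\infty$,
$$M_{i,s}\,\rho(y,\Sigma_{i,s})\le\kappa\quad\text{for only finitely many }(i,s).\tag{3.2}$$
Since $\delta_i$ is 1-Lipschitz for $\rho$, we have $\rho(y,\Sigma_{i,s})\ge2^{-s}$ unless $0<\delta_i(y)<3\cdot2^{-s}$. There are only finitely many such exceptional pairs, because $\delta_i(y)=0$ for all large $i$. For every other pair the left side of (3.2) is at least $i2^s$. This proves (3.2).

**Step 3: the operators.** Fix a nonempty $\Sigma=\Sigma_{i,s}$, and write $M=M_{i,s}$ and $f=f_{a(i)}$. Choose $d\ge a(i)$ with $3M2^{-d}\le1$. For $v\in\Sigma$ define
$$\pi_vy=y-\frac{f(y)}{f(v)}v,\qquad g_vy=M\sqrt d\,\big(2^{-a}f_a(\pi_vy)\big)_{a\le d}.$$
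Then $\|\pi_v\|\le3$. For $y\in S$,
$$\|g_vy\|_\infty\ge M\big(\|\pi_vy\|_0-3\cdot2^{-d}\big)\ge M\operatorname{dist}_0(y,\mathbb Kv)-1=M\|y\|_0\,\rho(y,v)-1.\tag{3.3}$$
Since $\pi_vy=\pi_v(y-v)$ and $a(i)\le d$, we also have
$$\|g_vy\|_1\le3M\sqrt d\,\max_{a\le d}|f_a(y-v)|.$$
The image of $\Sigma$ under $(f_1,\dots,f_d)$ is totally bounded. So we can select finitely many $v\in\Sigma$ such that each $y\in\Sigma$ satisfies $\|g_vy\|_1\le\varepsilon$ for one of them.

Take all the selected pairs $(v,g_v)$, over all $(i,s)$. Property (i) follows from (3.3). Property (ii) follows from (3.2) and (3.3). Property (iii) follows from (3.1) and the selection. ∎

## 4. Encoding a profile by linear maps

**Proposition 8.** Let $\phi$ be a profile and $W\neq\{0\}$ a Banach space. Assume one of the following:

- (weak case) $\{\phi\le1\}$ is weakly $G_\delta$;
- (norm case) $\{\phi\le1\}$ is norm $G_\delta$, and $Y$ embeds isomorphically in $W$.

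Then there are $\ell_k\in Y^*$ and finite families $\mathcal Q_k$ of operators $Y\to W$, for $k\ge1$, such that for every $y\in Y$:

(T1) $\displaystyle\liminf_k\ \max\Big(|\ell_k(y)|,\max_{Q\in\mathcal Q_k}\|Qy\|\Big)\ge\phi(y)$;

(T2) along some subsequence, $|\ell_k(y)|\le\phi(y)$ and $\sum_{Q\in\mathcal Q_k}\|Qy\|\to0$.

*Proof.* **Step 1: choosing a norm $N$.** In the norm case let $N=\|\cdot\|$, and fix an operator $\Theta:Y\to W$ with $\|\Theta y\|\ge\|y\|$ for all $y$.

In the weak case, $\{\phi\le1\}$ is a countable intersection of weakly open sets. Each of these is a countable union of basic weakly open sets, because $Y$ is hereditarily Lindelöf in norm. Add the countably many functionals involved, normalised, to the sequence $(f_a)$. Let $N=\|\cdot\|_0$, for which every $f_a$ is continuous.

In both cases $N\le\|\cdot\|$, and $\{\phi>1\}=\bigcup_nH_n$ with each $H_n$ closed for $N$. Multiplying by the set of unimodular scalars, we may assume each $H_n$ is symmetric.

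For $y,v\in S$ put
$$\hat y=y/N(y),\qquad\Delta(y,v)=\min_{|\mu|=1}N(\hat y-\mu\hat v).$$
Then $\Delta$ is a pseudometric. For every scalar $\lambda$ we have $\big|1-|\lambda|\big|\le N(\hat y-\lambda\hat v)$. Therefore
$$\Delta(y,v)\le2\operatorname{dist}_N(y,\mathbb Kv)/N(y).\tag{4.1}$$

**Step 2: approximating $\phi$.** Enumerate as $(t_m,F_m)_{m\ge1}$ the pairs $\big(t,\{y\in S:\hat y\in tH_n\}\big)$, where $t>0$ is rational and $n\ge1$. Each $F_m$ is $\Delta$-closed, and for $y\in S$,
$$u_j(y):=\max_{m\le j}t_m1_{F_m}(y)\ \nearrow\ \phi(\hat y)\qquad(j\to\infty).$$
Let $\tau_j(y)$ be the least nonzero member of the list $1,\Delta(y,F_1),\dots,\Delta(y,F_j)$. For each $j$, the sets
$$\Omega_{j,s}=\{y\in S:2^{-s}<\tau_j(y)\le2^{1-s}\}\qquad(s\ge1)$$
partition $S$. They have two properties.

(P1) *If $v\in\Omega_{j,s}$, $y\in S$ and $\Delta(y,v)\le2^{-s}$, then $u_j(v)\ge u_j(y)$.*

Indeed, if $y\in F_m$ with $m\le j$, then $\Delta(v,F_m)<\tau_j(v)$. This forces $\Delta(v,F_m)=0$, so $v\in F_m$.

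(P2) *For fixed $y\in S$ and $j$, we have $\Delta(y,\Omega_{j,s})\ge2^{-s}$ for all large $s$.*

Indeed, let $3\cdot2^{-s}\le\tau_j(y)$, so that $s\ge2$, and let $v\in\Omega_{j,s}$. Some $m\le j$ satisfies $2^{-s}<\Delta(v,F_m)\le2^{1-s}$. But $\Delta(y,F_m)$ is either $0$ or at least $3\cdot2^{-s}$. Hence $\Delta(y,v)\ge2^{-s}$.

**Step 3: the tests.** For each $(j,s)$ let $M=j4^s$, and apply Lemma 7 to $\Omega_{j,s}$ with $\varepsilon=M^{-2}$. For each resulting pair $(v,g)$, choose a linear functional $v^*$ with $|v^*|\le N$ and $v^*(\hat v)=1$. Define a *test* $(\ell,\mathcal Q)$ *of level $j$* as follows.

- $\ell=u_j(v)\,v^*$.
- $\mathcal Q$ consists of the coordinates of $g$, each multiplied by a fixed unit vector of $W$. In the norm case it also contains the operator $y\mapsto M\Theta(y-v^*(y)v)$.

For $y\in S$ we have
$$\max_{Q\in\mathcal Q}\|Qy\|\ge M\operatorname{dist}_N(y,\mathbb Kv)-1.\tag{4.2}$$
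In the weak case this follows from Lemma 7(i). In the norm case it follows from the extra operator.

The tests form a countable indexed family, and every level occurs. Enumerate this family as $(\ell_k,\mathcal Q_k)_{k\ge1}$. Properties (T1) and (T2) are homogeneous and trivial at $0$, so fix $y\in S$.

**Step 4: proof of (T1).** Let $\kappa<\infty$, and suppose infinitely many tests satisfy $|\ell(y)|\le\kappa$ and $\max_Q\|Qy\|\le\kappa$. We must show that $\phi(y)\le\kappa$.

Put $\kappa'=2(\kappa+1)/N(y)$. By (4.1) and (4.2), each of these tests satisfies
$$\Delta(y,v)\le\kappa'/(j4^s).$$
For fixed $j$, (P2) then leaves only finitely many $s$. For fixed $(j,s)$, Lemma 7(ii) leaves only finitely many tests. So the levels of these tests are unbounded.

For such a test of level $j>\kappa'$, (P1) gives $u_j(v)\ge u_j(y)$. Also $|v^*(\hat y)|\ge1-\Delta(y,v)\ge1-\kappa'/j$. Hence
$$\kappa\ge|\ell(y)|\ge u_j(y)\,N(y)\,(1-\kappa'/j).$$
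The right side tends to $\phi(\hat y)N(y)=\phi(y)$ as $j\to\infty$.

**Step 5: proof of (T2).** For each $j$, take $s$ with $y\in\Omega_{j,s}$, and take the test supplied by Lemma 7(iii). Then $\operatorname{dist}(y,\mathbb Kv)\le M^{-2}$ and $\|gy\|_1\le M^{-2}$. In the norm case, the extra operator contributes at most
$$2M\|\Theta\|\operatorname{dist}(y,\mathbb Kv)\le2\|\Theta\|/M.$$
So $\sum_Q\|Qy\|\to0$ as $j\to\infty$.

For $j\ge2/N(y)$, (4.1) gives $\Delta(y,v)\le2^{-s}$. Now (P1), with $y$ and $v$ interchanged, gives $u_j(v)\le u_j(y)\le\phi(\hat y)$. Thus $|\ell(y)|\le\phi(y)$. ∎

## 5. From linear maps to an orbit

Fix a $W$-system with constant $C$. Necessarily $C\ge1$.

**Proposition 9.** Let $\mathcal I_1,\mathcal I_2,\dots$ be disjoint nonempty finite sets of odd positive integers. For each $i\in\bigcup_k\mathcal I_k$ let $L_i:Y\to W$ be an operator. For every $\eta>0$ there are an operator $T$ with $\|T-I\|\le\eta$ and integers $n_k\nearrow\infty$ such that:

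(M1) $\big\|T^{n_k}-I-\sum_{i\in\mathcal I_k}V_iL_iJ\big\|\to0$;

(M2) $C\,r_T(x)\ge\liminf_k\max_{i\in\mathcal I_k}\|L_iJx\|$ for all $x\in X$.

If $W=\mathbb K$, then $T-I$ has nuclear norm at most $\eta$.

*Proof.* Put $\Lambda_0=0$ and $\Lambda_k=\sum_{i\in\mathcal I_k}(2C+\|L_iJ\|)$. For $k\ge0$ choose integers $q_k\ge8$ with
$$q_k\ge2^{k+2}(\Lambda_k+\Lambda_{k+1})/\eta.$$
Set $m_k=q_0q_1\cdots q_k$, $\theta_k=2\pi/m_k$ and $b_k=q_k/(2\pi)\ge1$. Then
$$\theta_kb_k=1/m_{k-1}\quad(k\ge1),\qquad b_k\to\infty,\qquad\Lambda_k/b_k\to0.$$

For $i\in\mathcal I_k$ let $\tilde U_i=U_{i+1}+b_kL_iJ$. Since $JV_j=0$, we have $\tilde U_iV_j=\delta_{i+1,j}I_W$. Define
$$P_k=\sum_{i\in\mathcal I_k}(V_iU_i+V_{i+1}\tilde U_i),\qquad D_k=\sum_{i\in\mathcal I_k}(V_i\tilde U_i-V_{i+1}U_i).$$
Then $P_k^2=P_k$, $P_kD_k=D_kP_k=D_k$ and $D_k^2=-P_k$. Products of these operators with different indices $k$ vanish. Both $P_k$ and $D_k$ have norm at most $b_k\Lambda_k$.

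Put
$$R_k(n)=(\cos n\theta_k-1)P_k+(\sin n\theta_k)D_k.$$
Then
$$\|R_k(n)\|\le2n\theta_kb_k\Lambda_k=2n\Lambda_k/m_{k-1}.\tag{5.1}$$
In particular $\|R_k(1)\|\le\eta2^{-k}$. When $W=\mathbb K$, the same bounds hold for the nuclear norm, since they were obtained by adding norms of operators of rank at most one.

Define $T=I+\sum_{k\ge1}R_k(1)$. The relations above and the addition formulas for sine and cosine give
$$T^n=I+\sum_{k\ge1}R_k(n).$$

**Proof of (M1).** Let $n_k=m_{k-1}$. For $l<k$ we have $R_l(n_k)=0$. For $l>k$, (5.1) gives $\|R_l(n_k)\|\le2\Lambda_l/q_{l-1}\le\eta2^{-l}$. Finally $n_k\theta_k=1/b_k$, so
$$\|R_k(n_k)-b_k^{-1}D_k\|\le\Lambda_k/b_k,\qquad\Big\|b_k^{-1}D_k-\sum_{i\in\mathcal I_k}V_iL_iJ\Big\|\le\Lambda_k/b_k.$$
The norm in (M1) is therefore at most $\eta2^{-k}+2\Lambda_k/b_k$, which tends to $0$.

**Proof of (M2).** The integers $p_k=m_k-m_{k-1}$ increase strictly. Given $n\ge p_1$, choose $k\ge2$ with $p_{k-1}\le n<p_k$. Then $n$ has distance at least $p_{k-1}$ from $m_k\mathbb Z$. So $n\theta_k$ has distance at least
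$$\beta_k:=p_{k-1}\theta_k=(1-q_{k-1}^{-1})/b_k\le1$$
from $2\pi\mathbb Z$. It follows that
$$\gamma:=\max(|\sin n\theta_k|,\,1-\cos n\theta_k)\ge\sin\beta_k.$$
For $z=T^nx-x$ and $i\in\mathcal I_k$ we have
$$U_iz=(\cos n\theta_k-1)U_ix+(\sin n\theta_k)\tilde U_ix,$$
$$U_{i+1}z=(\cos n\theta_k-1)\tilde U_ix-(\sin n\theta_k)U_ix.$$
In one of these identities the coefficient of $\tilde U_ix$ has modulus $\gamma$. That identity gives $C\|z\|\ge\gamma(\|\tilde U_ix\|-\|U_ix\|)$. Therefore
$$C\|T^nx-x\|\ge(b_k\sin\beta_k)\Big(\max_{i\in\mathcal I_k}\|L_iJx\|-\frac{2C\|x\|}{b_k}\Big),$$
the inequality being trivial when the bracket is negative. As $n\to\infty$ we have $k\to\infty$ and $b_k\sin\beta_k\to1$. This proves (M2). ∎

## 6. Proofs of the theorems

**The construction.** Suppose we have a $W$-system with constant $C$, and a profile $\phi$ satisfying one of the hypotheses of Proposition 8. Fix a unit vector $w\in W$. Index the operator $y\mapsto\ell_k(y)w$ together with the members of $\mathcal Q_k$ as $(L_i)_{i\in\mathcal I_k}$, with sets $\mathcal I_k$ as in Proposition 9. Let $i_k$ be the index of $y\mapsto\ell_k(y)w$; then $i_k\to\infty$. Take $T$ from Proposition 9.

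By (T1) and (M2), $Cr_T(x)\ge\phi(Jx)$. By (T2) and (M1), along a subsequence depending on $x$,
$$\|T^{n_k}x-x-\ell_k(Jx)V_{i_k}w\|\to0,\qquad|\ell_k(Jx)|\le\phi(Jx).$$
Consequently
$$C^{-1}\phi\circ J\le r_T\le\phi\circ J.\tag{6.1}$$
If the system is weakly null, we also obtain
$$\phi(Jx)<\infty\ \Longrightarrow\ \text{a subsequence of }(T^nx)\text{ converges weakly to }x.\tag{6.2}$$

**Proof of Theorem 1.** Necessity follows from Lemma 4, since $r_T=\phi\circ J$ implies $\phi=r_T|_Y$. For sufficiency in (a), apply (6.1) in the weak case with the system of Lemma 6(a). For (b), apply (6.1) in the norm case. The bounds on $T-I$ are given by Proposition 9. ∎

**Proof of Theorem 2.** Necessity follows from Lemma 4 and the homogeneity of $r_T$. Sufficiency follows from Lemma 5 and Theorem 1. When $\dim Y<\infty$, the weak and norm topologies on $Y$ coincide, so Theorem 1(a) applies in part (b). ∎

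**Proof of Theorem 3.** Weakly convergent sequences are bounded, so (1) and (2w) imply $E=S_Y\cap A_T$. This set is $F_{\sigma\delta}$. Similarly, (1) and (2n) imply $E=S_Y\setminus\operatorname{Rec}(T)$, which is $F_\sigma$. In a Schur space, (2w) and (2n) are equivalent. This proves all the necessity statements.

For sufficiency let $A=\{y\ne0:y/\|y\|\in E\}$. This cone is norm $F_\sigma$, $F_{\sigma\delta}$ or $G_\delta$ whenever $E$ is.

If $E$ is $F_\sigma$, apply Theorem 2(b) with $B=Y\setminus A$. This proves (a) and the Schur case of (b).

In the remaining cases take $B=\{0\}$, which is weakly $G_\delta$. By Lemma 5, (6.1) and (6.2), it suffices to run the construction with a weakly null system.

- In (b) with $\dim Y<\infty$, the finite-codimensional subspace $Z$ lacks the Schur property. Use Lemma 6(b) and the weak case.
- In (b) with $X=c_0$ or $X=\ell_p$, $1<p<\infty$, use Lemma 6(d) and the norm case.
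- In (c), $A$ is norm $G_\delta$ and hence weakly $F_{\sigma\delta}$. Use Lemma 6(b) and the weak case. ∎

## 7. Consequences and sharpness

**Closed cones and Augé's conjecture.** A norm-closed subset of $Y$ is weakly $G_\delta$. By Theorem 2(a), for *every* nonempty closed cone $B\subseteq Y$ there is a nuclear perturbation $T$ of $I$ with
$$\operatorname{Rec}(T)=J^{-1}B,\qquad A_T=X\setminus J^{-1}B.$$
On an arbitrary infinite-dimensional $X$, take $J$ of rank two and $B=\{|y_1|\le|y_2|\}$. Both sets then have nonempty interior, which proves Augé's conjecture. This particular consequence needs only §5, Lemma 6(a) and Augé's own separating functionals.

**Maximal complexity.** In the Augé–Tapia-García theorem, $A_T$ is always $F_\sigma$. Take $Y=\mathbb K^2$ and a set $D\subseteq\mathbb K$ that is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$. Apply Theorem 2 to $A=\{y:y_1\neq0,\ y_2/y_1\in D\}$ and $B=\{0\}$. It follows that every infinite-dimensional Banach space carries an operator for which $A_T$ is not even $G_{\delta\sigma}$.

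**A partition that the earlier theorem cannot produce.** Let $X$ be a Hilbert space, $Y=\mathbb K\oplus\ell_2$, and
$$B=\{(t,z):\|z\|<|t|\}\cup\{0\}.$$
This is a norm $G_\delta$ cone. So Theorem 2(b) gives $T$ with $\operatorname{Rec}(T)=J^{-1}B$ and all other orbits tending to infinity.

However, $B$ is not weakly $G_\delta$. If it were, the slice $t=1$ would show that the open unit ball of $\ell_2$ is a weak $G_\delta$. The open ball and the unit sphere would then be disjoint dense $G_\delta$ subsets of the weakly compact closed ball, contradicting Baire's theorem.

Asymptotically separated sets are weakly $G_\delta$, so $B$ is not one of them. By Theorem 2(a), no compact perturbation of $I$ realises this partition either.

**Theorem 2(b) fails for general $J$.** Let $Y$ be the real Argyros–Haydon space [AH]. It has separable dual, and every operator on it is a scalar plus a compact operator. Let $X=Y\oplus\ell_1$, with $J$ the projection onto $Y$ along $\ell_1$.

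Choose $y_0\in S_Y$ and $f\in Y^*$ with $f(y_0)=1$. Choose a normalised weakly null basic sequence in $\ker f$, and index it as $(e_{k,n})_{k,n\in\mathbb N}$. Put $e_{k,\infty}=0$. For $\nu$ in the compact space $(\mathbb N\cup\{\infty\})^{\mathbb N}$ let
$$y_\nu=y_0+\sum_{k\ge1}2^{-k}e_{k,\nu(k)}.$$
The map $\nu\mapsto y_\nu$ is weakly continuous, and $\|y_\nu\|\le2$. There is $c>0$ such that $\|y_\nu-y_{\nu'}\|\ge c2^{-k}$ whenever $\nu(k)\ne\nu'(k)$. Hence $\{y_\nu:\nu\in\mathbb N^{\mathbb N}\}$ is norm closed, and the cone $A$ that it generates is norm $F_\sigma$. Also $A\subseteq\{\|y\|\le2|f(y)|\}$, so $A$ is not dense. Finally, $y_\nu\in A$ exactly when $\nu\in\mathbb N^{\mathbb N}$.

The pair $(A,Y\setminus A)$ satisfies $(*)$ in norm. Suppose some $T$ realises it. Every operator $Y\to\ell_1$ is compact, because $Y^*$ is separable and $\ell_1$ has the Schur property. So there are a scalar $\lambda$ and compact operators $K_n:Y\to X$ with
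$$T^ny=\lambda^ny+K_ny\qquad(y\in Y).$$
In particular $\|T^n\|\ge|\lambda|^n$. Müller and Vršovský [MV] proved that $\sum_n\|T^n\|^{-1}<\infty$ forces $A_T$ to be dense. Therefore $|\lambda|\le1$.

It follows that $\|K_ny_\nu\|\to\infty$ for $\nu\in\mathbb N^{\mathbb N}$, while $\liminf_n\|K_ny_\nu\|\le4$ for all other $\nu$. Thus
$$\mathbb N^{\mathbb N}=\bigcup_m\bigcap_{n\ge m}\{\nu:\|K_ny_\nu\|\ge5\}.$$
Each map $\nu\mapsto K_ny_\nu$ is norm continuous, so the right side is $\sigma$-compact. But $\mathbb N^{\mathbb N}$ is not $\sigma$-compact, a contradiction.

**Scope.** The theorems concern sets invariant under translation by $Z$, as in the earlier prescription theorems. When $Y$ is infinite-dimensional and $J$ is not roomy, the characterisation is complete only for compact perturbations of the identity.
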